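# A short self-contained proof of Sun's theorem on *p*-group isomorphism

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sun proved that, for odd $p$, isomorphism of $p$-groups of class 2, exponent $p$ and order $N$ can be decided in time $N^{O((\log N)^{5/6})}$. We give a short proof from first principles, with the bound $N^{O(\sqrt{\log N})}$. The algorithm is deterministic and uses only enumeration and Gaussian elimination. Its analysis uses subadditivity of rank, a union bound, and completing the square.

## 1. Introduction

Throughout, $p$ is an odd prime, vector spaces are finite-dimensional over $\mathbb F_p$, and implied constants are absolute.

**Theorem 1.** *Let $G$ and $H$ be groups of order $N$, class 2 and exponent $p$, given by Cayley tables, and let $|[G,G]|=p^m$. A deterministic algorithm decides whether $G\cong H$ in time $N^{O(\sqrt m)}$.*

Since $m\le\log N$, this implies the main theorem of Sun [Sun23, Theorem 1.1] for every odd prime.

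By an *alternating algebra* we mean a vector space $L$ with an alternating bilinear map $[\cdot,\cdot]:L\times L\to L$. For a subspace $S$, write $[S,S]$ for the span of all $[x,y]$ with $x,y\in S$. Theorem 1 follows from the next statement, as does Sun's theorem on matrix spaces [Sun23, Theorem 1.2].

**Theorem 2.** *Let $L$ and $L'$ be $n$-dimensional alternating algebras, given by structure constants, and let $m=\dim[L,L]\ge1$. A deterministic algorithm decides whether $L\cong L'$ in time $p^{O(n\sqrt m)}$.*

### Previous results

Enumerating generators decides group isomorphism in time $N^{\log N+O(1)}$ [Mil78]. Sun's algorithm was the first to achieve $N^{o(\log N)}$ for the groups of Theorem 1. Ivanyos, Mendoza, Qiao, Sun and Zhang [IMQSZ24] simplified it and obtained $N^{\widetilde O(\sqrt{\log N})}$, using non-commutative rank and reductions from the theory of tensor isomorphism.

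Both proofs reduce the problem to isometry of matrix tuples and then invoke the algorithm of Ivanyos and Qiao [IQ19]. That algorithm in turn rests on module isomorphism testing and the algorithmic structure theory of algebras with involution.

Later extensions of this approach treat all $p$-groups of class 2 for odd $p$ [GQSS25], 2-groups of Frattini class 2 in time $N^{O(\sqrt{\log N})}$ [GIQS26], and all groups of class 2 [Sun26]. Most recently, Qiao and Zhang [QZ26] gave a polynomial-time algorithm for all finite groups, and a $q^{O(n)}$-time algorithm for 3-tensor isomorphism. I know their work only through its statement in [ZWZ26], so the comparison below is with the other proofs.

### What is new

The contribution is the proof, not a running-time record. It invokes none of the results above, and it rests on two simplifications.

1. **No tuple-isometry algorithm is imported.** We choose the images of basis vectors one at a time and accept any choice for which a certain linear system is solvable. A Witt-type lemma, proved by completing the square, shows that backtracking is never needed (Section 3).

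2. **There are no semi-canonical forms or gadgets.** We use one decomposition, $L=S\oplus K$, with $S$ small and $[K,K]\subseteq[S,S]$ (Section 2). Once its image is guessed, the bracket is described by a list of operators and forms. A few lines in Section 4 then replace Sections 5 and 6 of [Sun23].

Several ideas are borrowed. Detecting forms of high rank with random vectors, and treating the remaining space of low rank separately, is Sun's strategy. It follows the individualization method of Li and Qiao [LQ17]. Lemma 3 is a small-field variant of an argument of Flanders [Fla62], and bounds of its type appear in [Sun23, IMQSZ24]. Adjoint pairs are a standard way to linearize isometry [BW12, IQ19]. Witt's theorems are known over very general rings and for systems of forms [BFM14, Fir15]. For Lemma 5, only the elementary proof and the algorithmic use are offered as new.

## 2. The decomposition

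The *radical* of an alternating or symmetric bilinear form $\alpha$ is $\{w:\alpha(w,\cdot)=0\}$. Its codimension is the rank of $\alpha$. We say that $\alpha$ *vanishes on* a subspace $K$ if $\alpha(x,y)=0$ for all $x,y\in K$.

**Lemma 3.** *Let $\mathcal A$ be a linear space of alternating forms on $V$, with maximum rank $r$. Then there is a subspace of codimension at most $2r$ on which every form in $\mathcal A$ vanishes.*

*Proof.* We use induction on $r$, the case $r=0$ being trivial. Take $\alpha\in\mathcal A$ of rank $r>0$. Its radical $V_0$ has codimension $r$.

Let $\beta\in\mathcal A$, and let $\rho$ be the rank of its restriction to $V_0$. Choose a $\rho$-dimensional subspace $E\subseteq V_0$ on which $\beta$ is nondegenerate. Then $V=E\oplus C$, where $C$ is the $\beta$-orthogonal complement of $E$. In this decomposition,
$$
\alpha=\begin{pmatrix}0&0\\0&A\end{pmatrix},\qquad
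\beta=\begin{pmatrix}D&0\\0&B\end{pmatrix},\qquad \operatorname{rank}D=\rho .
$$
Both $\beta$ and $\alpha+\beta$ have rank at most $r$, so
$$
r=\operatorname{rank}A\le \operatorname{rank}(A+B)+\operatorname{rank}B\le 2(r-\rho).
$$
Thus $\rho\le r/2$ for every $\beta$. By induction, all the forms vanish on a subspace of codimension at most $r$ in $V_0$. ∎

**Proposition 4.** *Let $L$ be an alternating algebra, $m=\dim[L,L]$ and $t=\lceil\sqrt m\,\rceil+1$. There is a vector space decomposition*
$$
L=S\oplus K\qquad\text{with}\qquad [K,K]\subseteq[S,S]\quad\text{and}\quad\dim S\le 6t .
$$

*Proof.* Let $\mathcal A$ be the space of forms $(x,y)\mapsto\lambda([x,y])$, where $\lambda$ is a linear functional on $L$. It has $p^m$ elements. Let $S_0$ be the span of $2t$ independent uniformly random vectors $x_1,\dots,x_t,y_1,\dots,y_t\in L$.

Fix $\alpha\in\mathcal A$ of rank at least $2t$. The functionals $\alpha(x_i,\cdot)$ are drawn independently and uniformly from a space of dimension at least $2t$. Given its predecessors, each lies in their span with probability at most $p^{-t}$. So the $t$ functionals span a space of dimension $t-j$ with probability at most $\binom tj p^{-tj}$. In that event, the probability that they all vanish at $y_1,\dots,y_t$ is $p^{-t(t-j)}$. Hence
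$$
\Pr[\alpha\text{ vanishes on }S_0]\le\sum_{j=0}^t\binom tj p^{-tj}p^{-t(t-j)}=2^tp^{-t^2}<p^{-t(t-1)}\le p^{-m}.
$$

By the union bound, we can fix $S_0$ so that every form in $\mathcal A$ vanishing on $S_0$ has rank less than $2t$. These forms make up a linear space. By Lemma 3, they all vanish on a subspace $K_0$ of codimension at most $4t$. Thus every functional that kills $[S_0,S_0]$ also kills $[K_0,K_0]$, which means that $[K_0,K_0]\subseteq[S_0,S_0]$.

Add at most $4t$ vectors to $S_0$ to obtain a subspace $S$ with $S+K_0=L$. Take $K\subseteq K_0$ complementary to $S$. ∎

## 3. Building an isomorphism greedily

An *involution* of an associative algebra is a linear map $*$ with $(ab)^*=b^*a^*$ and $a^{**}=a$. The next lemma is a form of Witt's extension theorem.

**Lemma 5.** *Let $R$ be a finite associative $\mathbb F_p$-algebra with identity and involution, and let $M$ be a finite left $R$-module. Suppose that $x,x'\in M$ and $a\in R$ satisfy*
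$$
ax=x',\qquad a^*x'=x .
$$
*Then there is $u\in R$ with $uu^*=1$ and $ux=x'$.*

*Proof.* For uniformly random $z\in R$, consider the vectors
$$
Z=(zz^*,\,zx),\qquad Z'=(zz^*,\,zx')
$$
in $R\oplus M$. We show that they have the same distribution. This suffices: $Z'$ takes the value $(1,x')$ at $z=1$, so $Z$ takes that value at some $z=u$.

Let $c$ be any point of $R\oplus M$, and let $\phi$ be a uniformly random linear functional, independent of $z$. Then
$$
\Pr[\phi(Z)=\phi(c)]=\tfrac1p+\left(1-\tfrac1p\right)\Pr[Z=c],
$$
and likewise for $Z'$. So it is enough to show that $\phi(Z)$ and $\phi(Z')$ have the same distribution for each fixed $\phi$.

Write $\phi(r,v)=\lambda(r)+\mu(v)$, and put
$$
q(z)=\lambda(zz^*),\quad B(z,y)=\lambda(zy^*+yz^*),\quad \ell(z)=\mu(zx),\quad \ell'(z)=\mu(zx').
$$
Then $\phi(Z)=q(z)+\ell(z)$ and $\phi(Z')=q(z)+\ell'(z)$. The bilinear form $B$ is symmetric, and the definitions give
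$$
q(z+y)=q(z)+B(z,y)+q(y),\qquad B(y,y)=2q(y),
$$
$$
B(za,y)=B(z,ya^*),\qquad \ell'(z)=\ell(za),\qquad \ell(z)=\ell'(za^*).
$$

*Case 1: at least one of $\ell,\ell'$ has the form $B(\cdot,y)$.* The hypothesis is symmetric under exchanging $x$ with $x'$ and $a$ with $a^*$, so assume $\ell=B(\cdot,y)$. Put $y'=ya^*$. Then $\ell'(z)=B(za,y)=B(z,y')$, and
$$
2q(y')=\ell'(y')=\ell(y)=2q(y).
$$
As $p$ is odd, $q(y')=q(y)$. Completing the square gives
$$
\phi(Z)=q(z+y)-q(y),\qquad \phi(Z')=q(z+y')-q(y).
$$
These have the same distribution, because $z+y$ and $z+y'$ are both uniform.

*Case 2: neither has that form.* The functionals $B(\cdot,y)$ are exactly those that kill the radical of $B$. So some $w$ in the radical has $\ell(w)=1$. Since $q(w)=B(w,w)/2=0$, replacing $z$ by $z+w$ adds $1$ to $q(z)+\ell(z)$. Hence $\phi(Z)$ is uniform on $\mathbb F_p$. By the same argument, so is $\phi(Z')$. ∎

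A *system* is a vector space $V$ with a list of linear operators $T_i:V\to V$ and a list of alternating forms $\beta_j$. Let $(V',T_i',\beta_j')$ be another system with the same index sets. An *isomorphism* between them is a linear bijection $g:V\to V'$ with $gT_i=T_i'g$ and $\beta_j'(gx,gy)=\beta_j(x,y)$ for all $i,j,x,y$.

**Proposition 6.** *Suppose we are given systems $V,V'$ of dimension $n\geq 1$, and vectors $s_1,\dots,s_k\in V$ and $s_1',\dots,s_k'\in V'$. We can decide whether some isomorphism sends each $s_i$ to $s_i'$ in time $p^n$ times a polynomial in the input size.*

*Proof.* An *adjoint pair* $(g,h)$ consists of linear maps $g:V\to V'$ and $h:V'\to V$, not necessarily invertible, such that
$$
gT_i=T_i'g,\qquad hT_i'=T_ih,\qquad \beta_j'(gx,y)=\beta_j(x,hy)
$$
for all $i,j$, all $x\in V$ and all $y\in V'$. A linear bijection $g$ is an isomorphism exactly when $(g,g^{-1})$ is an adjoint pair.

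Call lists $(x_1,\dots,x_d)$ in $V$ and $(x_1',\dots,x_d')$ in $V'$ *linked* if some adjoint pair satisfies $gx_i=x_i'$ and $hx_i'=x_i$ for all $i$. All these conditions are linear equations in the $2n^2$ entries of $g$ and $h$. So Gaussian elimination decides whether two lists are linked. An isomorphism links every list to its image, and the following converse holds.

**Claim.** *If the systems are isomorphic and two lists are linked, then some isomorphism sends the first list to the second.*

To prove this, identify the two systems by any isomorphism. The adjoint pairs then form an associative algebra $R$ with identity and involution:
$$
(g_1,h_1)(g_2,h_2)=(g_1g_2,\,h_2h_1),\qquad (g,h)^*=(h,g).
$$
Here $(h,g)$ is an adjoint pair because
$$
\beta_j(hx,y)=-\beta_j(y,hx)=-\beta_j(gy,x)=\beta_j(x,gy).
$$
Let $(g,h)$ act on $M=V^d$ by applying $g$ to each coordinate. Lists $x,x'\in M$ are linked exactly when $ax=x'$ and $a^*x'=x$ for some $a\in R$. Lemma 5 then gives an adjoint pair $u=(g,h)$ with $gh=1$ and $gx_i=x_i'$ for all $i$. This $g$ is the required isomorphism, which proves the Claim.

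**Algorithm.** Fix a basis $b_1,\dots,b_n$ of $V$. For $j=1,\dots,n$, search all $p^n$ vectors of $V'$ for a vector $b_j'$ such that
$$
(s_1,\dots,s_k,b_1,\dots,b_j)\quad\text{and}\quad(s_1',\dots,s_k',b_1',\dots,b_j')
$$
are linked. Keep the first one found, and reject if there is none. Accept if all $n$ rounds succeed. This solves at most $np^n$ linear systems.

If the algorithm accepts, the last adjoint pair satisfies $hgb_j=b_j$ for all $j$. So $h=g^{-1}$, and $g$ is an isomorphism with $gs_i=s_i'$.

Conversely, suppose that such an isomorphism exists. We show by induction that, before each round, some isomorphism sends the current list in $V$ to the current list in $V'$. This holds initially. If it holds before round $j$, the image of $b_j$ under that isomorphism is a valid choice, so the round succeeds. Whichever valid $b_j'$ the algorithm keeps, the Claim supplies an isomorphism for the longer lists. So the algorithm accepts. ∎

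## 4. Proof of Theorem 2

A *frame of size $k$* in $L$ is a decomposition $L=S\oplus K$ with $[K,K]\subseteq[S,S]$, together with an ordered basis $s_1,\dots,s_k$ of $S$.

Each frame determines a system on $L$. Let $P$ be the projection onto $K$ along $S$. Go through the vectors $[s_i,s_j]$ in lexicographic order of $(i,j)$, and discard each one that lies in the span of the earlier ones. The rest form a basis of $[S,S]$. So there are unique alternating forms $\beta_{ij}$ on $L$, zero for the discarded pairs, such that
$$
[Px,Py]=\sum_{i,j}\beta_{ij}(x,y)\,[s_i,s_j].
$$
The *system of the frame* consists of the operator $P$, the operators $[s_1,\cdot\,],\dots,[s_k,\cdot\,]$, and the forms $\beta_{ij}$.

**Lemma 7.** *Fix a frame in $L$. Then $L\cong L'$ if and only if, for some frame of the same size in $L'$, there is an isomorphism of the two systems that sends each $s_i$ to $s_i'$.*

*Proof.* An algebra isomorphism carries the given frame to a frame in $L'$. It preserves every step of the construction above, so it is an isomorphism of the two systems.

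Conversely, let $g$ be an isomorphism of the systems with $gs_i=s_i'$. Then $g[s_i,y]=[s_i',gy]=[gs_i,gy]$ for all $y\in L$. So $g$ preserves every bracket with an argument in $S$. In particular, $g[s_i,s_j]=[s_i',s_j']$.

Since $gP=P'g$, the map $g$ sends $K$ to $K'$. For $x,y\in K$ we therefore have
$$
g[x,y]=\sum_{i,j}\beta_{ij}(x,y)[s_i',s_j']=\sum_{i,j}\beta_{ij}'(gx,gy)[s_i',s_j']=[gx,gy].
$$
As $L=S\oplus K$, bilinearity shows that $g$ preserves all brackets. ∎

The algorithm for Theorem 2 has two steps.

1. For $k=0,1,2,\dots$, search exhaustively for a frame of size $k$ in $L$. Stop at the first frame found.
2. For every frame of that size in $L'$, apply Proposition 6 to the two systems and the bases $(s_i)$ and $(s_i')$. Accept if and only if some call accepts.

Lemma 7 gives correctness. By Proposition 4, step 1 stops with $k\le6\lceil\sqrt m\,\rceil+6$.

A frame of size $k$ is specified by $k$ vectors and a $k\times n$ matrix with kernel $K$, so there are at most $p^{2nk}$ candidates. Gaussian elimination checks a candidate and constructs its system. The total time is therefore
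$$
p^{(2k+1)n}\cdot\operatorname{poly}(n,\log p)=p^{O(n\sqrt m)}. \qquad ∎
$$

## 5. Groups and matrix spaces

**Proof of Theorem 1.** We recall Baer's construction [Bae38]. In a group $G$ of class 2, the commutator $[x,y]=x^{-1}y^{-1}xy$ is central and multiplicative in each argument. When $G$ has exponent $p$, write $z^{1/2}=z^{(p+1)/2}$ and define
$$
x+y=xy\,[y,x]^{1/2}.
$$
This operation is commutative because $yx=xy[y,x]$. It is associative because both bracketings of $x+y+z$ equal $xyz\,([y,x][z,x][z,y])^{1/2}$. It agrees with the group product on commuting elements. So the identity is a zero, $x^{-1}$ is a negative of $x$, and $px=0$.

Thus $(G,+)$ is an $\mathbb F_p$-vector space. Moreover,
$$
[x+y,z]=[x,z][y,z]=[x,z]+[y,z],
$$
and likewise in the second argument. So the commutator makes $(G,+)$ an alternating algebra $L_G$, with $\dim L_G=\log_pN$ and $\dim[L_G,L_G]=m$.

The product is recovered by $xy=x+y+\frac12[x,y]$. Hence $G\cong H$ if and only if $L_G\cong L_H$. Bases and structure constants are computed from the Cayley tables in time $N^{O(1)}$. Theorem 2, with $p^n=N$, now gives the bound $N^{O(\sqrt m)}$. ∎

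We also recover [Sun23, Theorem 1.2], whose bound is $p^{O((n+m)^{1.8}\log p)}$.

**Corollary 8.** *Let $\mathfrak A,\mathfrak A'$ be spaces of skew-symmetric $n\times n$ matrices over $\mathbb F_p$, given by bases $A_1,\dots,A_m$ and $A_1',\dots,A_m'$ with $m\ge1$. Whether $X^{\mathsf T}\mathfrak A'X=\mathfrak A$ for some invertible $X$ can be decided deterministically in time $p^{O((n+m)\sqrt m)}$.*

*Proof.* Give $L=\mathbb F_p^n\oplus\mathbb F_p^m$ the bracket
$$
[(x,v),(y,w)]=\bigl(0,\,(x^{\mathsf T}A_iy)_{i=1}^m\bigr),
$$
and define $L'$ in the same way. The $A_i$ are linearly independent, so $[L,L]=0\oplus\mathbb F_p^m$, and likewise for $L'$.

An isomorphism $L\to L'$ therefore induces invertible matrices $X$ on $L/[L,L]$ and $Y$ on $[L,L]$, with $X^{\mathsf T}A_i'X=\sum_jY_{ij}A_j$ for all $i$. Conversely, any such pair gives an isomorphism $X\oplus Y$. For a given $X$, such a $Y$ exists exactly when $X^{\mathsf T}\mathfrak A'X=\mathfrak A$. Now apply Theorem 2. ∎

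## References

- **[Bae38]** R. Baer. Groups with abelian central quotient group. *Trans. Amer. Math. Soc.* 44 (1938).
- **[BFM14]** E. Bayer-Fluckiger, U. A. First, D. A. Moldovan. Hermitian categories, extension of scalars and systems of sesquilinear forms. arXiv:1304.6888.
- **[BW12]** P. A. Brooksbank, J. B. Wilson. Computing isometry groups of Hermitian maps. *Trans. Amer. Math. Soc.* 364 (2012).
- **[Fir15]** U. A. First. Witt's extension theorem for quadratic spaces over semiperfect rings. arXiv:1408.0522.
- **[Fla62]** H. Flanders. On spaces of linear transformations with bounded rank. *J. London Math. Soc.* 37 (1962).
- **[GIQS26]** J. A. Grochow, G. Ivanyos, Y. Qiao, X. Sun. Beyond odd characteristic: Faster isomorphism testing of 2-groups of Frattini class 2. FOCS 2026. arXiv:2610.00874.
- **[GQSS25]** J. A. Grochow, Y. Qiao, K. E. Stange, X. Sun. On the complexity of isomorphism problems for tensors, groups, and polynomials V: over commutative rings. STOC 2025. arXiv:2611.00735.
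- **[IMQSZ24]** G. Ivanyos, E. Mendoza, Y. Qiao, X. Sun, C. Zhang. Faster isomorphism testing of $p$-groups of Frattini class 2. FOCS 2024.
- **[IQ19]** G. Ivanyos, Y. Qiao. Algorithms based on \*-algebras, and their applications to isomorphism of polynomials with one secret, group isomorphism, and polynomial identity testing. *SIAM J. Comput.* 48 (2019).
- **[LQ17]** Y. Li, Y. Qiao. Linear algebraic analogues of the graph isomorphism problem and the Erdős–Rényi model. FOCS 2017. arXiv:1708.04501.
- **[Mil78]** G. L. Miller. On the $n^{\log n}$ isomorphism technique. STOC 1978.
- **[QZ26]** Qiao and Zhang, 2026. Theorem 9.1 (polynomial-time group isomorphism), as cited in [ZWZ26].
- **[Sun23]** X. Sun. Faster isomorphism for $p$-groups of class 2 and exponent $p$. STOC 2023. arXiv:2303.15412.
- **[Sun26]** X. Sun. Faster isomorphism for groups of class 2. arXiv:2611.05920.
- **[ZWZ26]** W. Zhang, Z. Wang, J. Zhuang. On applications of polynomial-time group isomorphism algorithm. arXiv:2611.18084.
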